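\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\def\eps{\varepsilon}
\def\RR{\mathbb R}
\def\bigO{\mathcal O}

\title{Divergence of Welch's series for the\\ Behrens--Fisher problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 1947 Welch gave a series in inverse powers of the degrees of freedom for an exact critical value in the Behrens--Fisher problem. We prove that this series diverges with probability one, for any number of samples, any sample sizes and any probability level other than $\frac12$. The term of order $r$ is bounded by $C^{r+1}r!$, and this factorial order is attained. For each level it is attained at almost all values of the sample variances, and for each value of the sample variances it is attained at all levels outside a set of capacity zero. The results extend to a noncentral form of the problem. For one sample we find the asymptotic form of the late coefficients in the expansion of the quantiles of the central and noncentral $t$-distribution.
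\end{abstract}

\section{Introduction}\label{sec:intro}

The comparison of normal means when the variances are unknown and unequal is one of the oldest problems of small-sample statistics. For a survey see \cite{Paul}, and for recent work on the validity of the classical procedures see \cite{Taraldsen,WangLiu}. This paper concerns the series solution of Welch \cite{Welch}.

We use the following notation. Let $f_1,\ldots,f_k$ be positive integers. Let $Y$ be normal with mean $\eta$ and variance $\sigma^2=\theta_1+\cdots+\theta_k$, where all $\theta_i>0$. Let $v_1,\ldots,v_k$ be independent of $Y$ and of each other, with $f_iv_i/\theta_i$ distributed as $\chi^2$ with $f_i$ degrees of freedom. In the two-sample problem $Y$ is the difference of the sample means, and $v_1,v_2$ are their estimated variances.

Welch looked for a function $h$ such that $Y-\eta\le h(v)$ has a prescribed probability $P$, whatever the $\theta_i$ are. We include a noncentrality parameter $\delta\in\RR$ and consider the event $Y-\eta+\delta\sigma\le h(v)$. With $\Phi$ the standard normal distribution function, the condition is
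\begin{equation}\label{eq:exact}
\mathrm E\,\Psi\bigl(h(v)/\sigma\bigr)=\Psi(t)\quad\text{for all }\theta,\qquad
\Psi(x)=\Phi(x-\delta),\quad P=\Psi(t).
\end{equation}
Welch's case is $\delta=0$. We keep $\delta$ and the $f_i$ fixed, and specify the level by $t$.

Replace each $f_i$ by $f_i/\eps$ and solve \eqref{eq:exact} in powers of $\eps$. This gives
\begin{equation}\label{eq:series}
h(v)\sim\sqrt V\sum_{r=0}^\infty H_r(w;t)\,\eps^r,\qquad V=\sum_{i=1}^k v_i,\quad w_i=\frac{v_i}{V}.
\end{equation}
Welch's series is obtained at $\eps=1$. The vector of weights $w$ lies in the simplex $\Delta=\{w_i\ge0,\ \sum w_i=1\}$, whose vertices we denote by $e_1,\ldots,e_k$. With $V_{pq}=\sum_i w_i^p/f_i^q$, the first coefficients for $\delta=0$ are $H_0=t$ and
\begin{equation}\label{eq:first}
\begin{aligned}
H_1&=\tfrac14t(1+t^2)V_{21},\\
H_2&=t\left(-\tfrac12(1+t^2)V_{22}+\tfrac13(3+5t^2+t^4)V_{32}-\tfrac1{32}(15+32t^2+9t^4)V_{21}^2\right).
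\end{aligned}
\end{equation}
Aspin computed $H_3$ and $H_4$ \cite{Aspin48}, and the Welch--Aspin tables \cite{Aspin49} are based on these terms. For the interpretation of such series as asymptotic expansions we refer to Chernoff \cite{Chernoff} and Wallace \cite{Wallace}.

Welch's derivation is formal and leaves open whether the series converges. The closest results are due to Linnik and his collaborators \cite{LinSha,LRS,Linnik}. They show that for two samples there is no exact nonrandomized test whose critical function satisfies certain analyticity or smoothness conditions. This makes convergence doubtful. It does not decide what happens at the observed weights, because the pointwise sum of a series of polynomials need not be smooth and need not solve \eqref{eq:exact}. Nor does it give the size of the terms. Exact tests do exist when the regularity conditions are dropped; see \cite{Linnik}, and \cite{MathWorld} for a report on a recent construction by Long. We have found no proof in the literature that \eqref{eq:series} converges or diverges.

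We measure the growth of the terms by
\begin{equation}\label{eq:lambda}
\lambda(w,t)=\limsup_{r\to\infty}\left|\frac{H_r(w;t)}{r!}\right|^{1/r}.
\end{equation}
If $\lambda(w,t)>0$, the terms of \eqref{eq:series} are unbounded for every $\eps\ne0$. We prove the following.
\begin{enumerate}
\item $\lambda(w,t)$ is always finite (Theorem~\ref{thm:upper}).
\item For \emph{every} $t\neq0$ we have $\lambda(w,t)>0$ for almost all $w$ (Theorem~\ref{thm:level}). Hence the series computed from the data diverges with probability one.
\item For \emph{every} $w\in\Delta$ we have $\lambda(w,t)>0$ for all $t$ outside a polar set (Theorem~\ref{thm:weights}).
\end{enumerate}
A polar set is a set of logarithmic capacity zero. Such a set has Lebesgue measure zero, and even Hausdorff dimension zero; see \cite{Ransford}.

\begin{remark}
At $t=0$ all coefficients vanish, so this value has to be excluded. We do not prove that it is the only exception: for $k\ge2$ our results leave room for a set of pairs $(w,t)$ with $\lambda(w,t)=0$ that is thin in each of the two variables.
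\end{remark}

\begin{remark}
Statements 2 and 3 use Bernstein's lemma to carry divergence from one place to almost all others. This device is well known; see Lelong \cite{Lelong}, Levenberg and Molzon \cite{LevMol}, and P\'erez-Marco \cite{PerezMarco}. It needs a place where divergence can be proved directly. For statement 2 that place is a vertex of $\Delta$. For statement 3 it is the derivative with respect to $t$ at $t=0$.
\end{remark}

In Section~\ref{sec:coef} we describe the coefficients, and in Section~\ref{sec:upper} we bound them from above. Section~\ref{sec:one} gives their asymptotic form for one sample. The two divergence theorems follow in Sections~\ref{sec:level} and~\ref{sec:weights}. The last section relates the results to the numerical use of the series.

\section{Representations of the coefficients}\label{sec:coef}

We write
\[
N=\frac1{2\eps},\qquad b_i=f_iN,\qquad D_i=v_i\frac{\partial}{\partial v_i}.
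\]
With $f_i/\eps$ degrees of freedom, $v_i/\theta_i=1+y_i$ has a gamma distribution with shape $b_i$ and mean $1$. The cumulants of $y_i$ of order $m\ge2$ are $(m-1)!\,b_i^{1-m}$. Hence the moment $\mu_m(b_i)=\mathrm E\,y_i^m$ is a polynomial in $1/b_i$ that contains only powers $b_i^{-j}$ with $j\ge m/2$.

For a formal series in $y$ and $\eps$, let $\langle\cdot\rangle$ denote the result of replacing each $y^\alpha$ by $\prod_i\mu_{\alpha_i}(b_i)$. Welch's operator, the formal expectation, is
\begin{equation}\label{eq:Theta}
\Theta=\sum_\alpha \langle y^\alpha\rangle\,\frac{v^\alpha\partial^\alpha}{\alpha!}.
\end{equation}
It is a formal series in $\eps$ that starts with the identity. Its coefficient of $\eps^j$ is a polynomial in $D_1,\ldots,D_k$ of degree at most $2j$. Thus $\Theta$ is invertible and commutes with each $D_i$.

The formal version of \eqref{eq:exact} is
\begin{equation}\label{eq:formal}
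\Bigl[\Theta\,\Psi\bigl(h(v)/\sigma\bigr)\Bigr]_{v=\theta}=\Psi(t),\qquad h=\sum_{r=0}^\infty h_r(v)\eps^r,
\end{equation}
where $\sigma$ is held fixed while $\Theta$ is applied. At order $0$ we find $h_0=t\sqrt V$. At order $r$ the equation expresses $\Psi'(t)h_r/\sigma$ in terms of $h_0,\ldots,h_{r-1}$. So \eqref{eq:formal} has exactly one solution, and this solution is the series \eqref{eq:series}.

\begin{lemma}\label{lem:ident}
Let $n$ be a nonnegative integer, and let $\Theta_{N-n}$ be the operator $\Theta$ with $N$ replaced by $N-n$, expanded again in powers of $1/N$. Then
\begin{gather}
\Theta\,v_i\,(1+D_i/b_i)^{-1}=v_i\,\Theta,\label{eq:id1}\\
\frac{D_i(D_i+b_i-1)}{b_i}\,\Theta^{-1}=v_i\,\Theta^{-1}\frac{\partial}{\partial v_i},\label{eq:id2}\\
\Theta_{N-n}^{-1}=\Bigl(1-\frac nN\Bigr)^{D_1+\cdots+D_k}\prod_{i=1}^k\prod_{j=1}^{nf_i}\Bigl(1+\frac{D_i}{b_i-j}\Bigr)\Theta^{-1}.\label{eq:id3}
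\end{gather}
\end{lemma}

\begin{proof}
Each side is a formal series in $\eps$ whose coefficients are differential operators. A differential operator that annihilates all polynomials is zero, so it suffices to compare the two sides on monomials. The moments of the gamma distribution give
\[
\Theta v^m=v^m\prod_i \frac{(b_i)_{m_i}}{b_i^{m_i}},\qquad (b)_m=b(b+1)\cdots(b+m-1).
\]
Now \eqref{eq:id1} and \eqref{eq:id2} follow from $(b)_{m+1}=(b+m)(b)_m$. The last identity follows from $b_i-nf_i=(1-n/N)b_i$ and
\[
\frac{(b)_m}{(b-J)_m}=\prod_{j=1}^J\Bigl(1+\frac m{b-j}\Bigr).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:poly}
For $r\ge1$ the coefficient $H_r(w;t)$ is a polynomial of degree at most $2r$ in $w$ and at most $4r-1$ in $t$, and $H_r(w;0)=0$. On the face $w_i=0$ it equals the coefficient of the problem without the $i$th sample. Furthermore,
\begin{equation}\label{eq:linear}
\sqrt V\sum_{r=0}^\infty\frac{\partial H_r}{\partial t}(w;0)\,\eps^r=\Theta^{-1}\sqrt V.
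\end{equation}
\end{lemma}

\begin{proof}
Put $\omega=\theta/\sigma^2$ and $s=\sum_i\omega_iy_i$. Then $V=\sigma^2(1+s)$ and $w_i=\omega_i(1+y_i)/(1+s)$. We substitute \eqref{eq:series} in \eqref{eq:formal} and expand $\Psi$ at $t$. This gives
\begin{equation}\label{eq:recursion}
\sum_{j=1}^\infty\frac{(-1)^{j-1}}{j!}\,\mathit{He}_{j-1}(t-\delta)\,\langle X^j\rangle=0,\qquad
X=\sqrt{1+s}\,\sum_{r=0}^\infty H_r(w;t)\eps^r-t,
\end{equation}
with the Hermite polynomials $\mathit{He}_j$. The coefficient of $\eps^r$ on the left is $H_r(\omega;t)$ plus an expression in $H_0,\ldots,H_{r-1}$. We use this recursion to define $H_r$ for all $\omega\in\RR^k$. By uniqueness, on $\Delta$ it gives the solution of \eqref{eq:formal}.

Give $y_i$ the grade $1$ and $\eps$ the grade $2$. Suppose that the first assertion holds for $H_1,\ldots,H_{r-1}$, and omit the later coefficients from $X$. Then $X$ has no term of grade $0$. The coefficient in $X$ of a monomial in $(y,\eps)$ of grade $n$ has degree at most $n$ in $\omega$ and at most $2n-1$ in $t$, and it vanishes at $t=0$. The same is then true of $\mathit{He}_{j-1}(t-\delta)X^j$, which contains only grades $n\ge j$. The operation $\langle\cdot\rangle$ does not lower the grade, so only grades $n\le2r$ contribute to $\eps^r$. This proves the first assertion.

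If $\omega_i=0$, then $w_i=0$ and $y_i$ disappears from \eqref{eq:recursion}, which proves the second.

Finally, $X=0$ at $t=0$. Differentiating \eqref{eq:recursion} at this point we obtain $\langle\partial X/\partial t\rangle=0$. This says that $\Theta$ maps the left side of \eqref{eq:linear} to $\sqrt V$.
\end{proof}

\section{An upper bound for the coefficients}\label{sec:upper}

Each step of \eqref{eq:recursion} differentiates the preceding coefficient twice, so a direct estimate loses too much. We first multiply the equation by $\Theta^{-1}$. After that, every derivative comes with a factor $\eps$.

\begin{theorem}\label{thm:upper}
For each $T>0$ there is a constant $C$ such that
\begin{equation}\label{eq:upper}
|H_r(w;t)|\le C^{r+1}\,r!,\qquad r\ge0,\quad w\in\Delta,\quad |t|\le T.
\end{equation}
\end{theorem}

The norm in the proof is a simple variant of the formal norms of Boutet de Monvel and Kr\'ee \cite{BK}.

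\begin{proof}
By continuity we may assume that all $w_i>0$. We use coordinates $v_i=w_ie^{x_i}$, in which $D_i=\partial/\partial x_i$ and $V=\sum_iw_ie^{x_i}$. For $0<\rho<\frac1{10}$, consider the real formal series $Z=\sum Z_{r\alpha}\eps^rx^\alpha$ for which
\[
\|Z\|=\sum_{r,\alpha}|Z_{r\alpha}|\,\frac{\alpha!}{(r+|\alpha|)!}\,\rho^{2r+|\alpha|}
\]
is finite. They form a Banach algebra, because
\[
\prod_i\binom{\alpha_i+\alpha_i'}{\alpha_i}\le\binom{|\alpha|+|\alpha'|}{|\alpha|}\le\binom{r+|\alpha|+r'+|\alpha'|}{r+|\alpha|}.
\]
By inspection of monomials, $\|\eps D_iZ\|\le\rho\|Z\|$ and $\|e^{x_i}-1\|=e^\rho-1$. Since $D_i/b_i=2\eps D_i/f_i$, the operator
\[
S=\sum_{i=1}^k w_ie^{x_i}(1+D_i/b_i)^{-1}
\]
satisfies $\|S-I\|\le\Lambda$, where $\Lambda=e^\rho/(1-2\rho)-1<1$. For $p\ge0$ we define $S^{-p}$ by the binomial series in $S-I$. Then $\|S^{-p}-I\|\le(1-\Lambda)^{-p}-1$.

The function $\Psi(x)=\sum_jc_jx^j$ is entire. We solve the equation
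\begin{equation}\label{eq:fixed}
\sum_{j=0}^\infty c_j\,S^{-j/2}(Z^j)=\Psi(t)
\end{equation}
in a ball $\|Z-t\|\le\gamma\le1$. Write the left side as $\Psi(Z)+R(Z)$. On the ball, the norm and the Lipschitz constant of $R$ are bounded by
\[
\sum_{j=0}^\infty|c_j|\left((1-\Lambda)^{-j/2}-1\right)(1+j)(T+1)^j,
\]
which tends to $0$ as $\rho\to0$. The expression $\Psi(Z)-\Psi(t)-\Psi'(t)(Z-t)$ vanishes at $Z=t$ and has Lipschitz constant $\bigO(\gamma)$ on the ball. Also, $\Psi'(t)$ is bounded away from zero for $|t|\le T$. We can therefore choose first $\gamma$ and then $\rho$, independently of $w$ and $t$, so that
\[
Z\longmapsto Z-\frac{\Psi(Z)+R(Z)-\Psi(t)}{\Psi'(t)}
\]
is a contraction of the ball into itself. Its fixed point solves \eqref{eq:fixed} and has $\|Z\|\le T+1$.

It remains to identify $Z$. By \eqref{eq:id1} we have $\Theta S=V\Theta$. Give $x_i$ the grade $1$ and $\eps$ the grade $2$. Both $S-I$ and $V-1$ raise the grade, and each coefficient of $\Theta Z$ depends on finitely many coefficients of $Z$. Hence $\Theta S^{-p}=V^{-p}\Theta$, and $\Theta$ may be applied term by term to \eqref{eq:fixed}. The result is
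\[
\sum_{j=0}^\infty c_j\,V^{-j/2}\,\Theta(Z^j)=\Psi(t),
\]
which is equation \eqref{eq:formal} for Taylor series at $x=0$. The constant term gives $\Psi(Z_{00})=\Psi(t)$, so $Z_{00}=t$. Because $\Psi'(t)\neq0$, the terms of order $\eps^0$ sum to $t\sqrt V$, and the higher orders are determined recursively. Thus $Z$ is the Taylor series of $h$, and
\[
|H_r(w;t)|=|Z_{r0}|\le(T+1)\rho^{-2r}r!.\qedhere
\]
\end{proof}

\section{Asymptotic form of the coefficients for one sample}\label{sec:one}

For $k=1$ we write $\nu=f_1/\eps$ and $\tau=1/\nu$. The series \eqref{eq:series}, divided by $\sqrt V$, takes the form
\[
g(\tau)=\sum_{r=0}^\infty g_r(t)\tau^r,
\]
where the $g_r$ do not depend on $f_1$. It is the expansion of the $P$-quantile of the noncentral $t$-distribution with $\nu$ degrees of freedom. For $\delta=0$ its first terms are given by Fisher and Cornish \cite{FisherCornish}. By Lemma~\ref{lem:poly}, for any $k$ we have
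\begin{equation}\label{eq:vertex}
H_r(e_i;t)=g_r(t)/f_i^{\,r}.
\end{equation}

\begin{theorem}\label{thm:one}
For fixed $t\ne0$, as $r\to\infty$,
\begin{equation}\label{eq:late}
g_r(t)=\frac{2\,(r-1)!}{\pi^{r+1}}\left(\kappa\sin\frac{\pi r}2+\bigO\Bigl(\frac1r\Bigr)\right),\qquad
\kappa=\frac{\Psi(t)-\Psi(-t)}{2\Psi'(t)}\ne0.
\end{equation}
In particular, $\lambda(e_i,t)=1/(\pi f_i)$.
\end{theorem}

\begin{proof}
Changing the signs of both $t$ and $\delta$ changes the signs of $g_r$ and $\kappa$, so we assume that $t>0$.

The noncentral $t$-distribution function is $F_\nu(x;\delta)=\mathrm E\,\Psi(x\sqrt{1+y_1})$. As a function of $y_1>-1$, the integrand is bounded, and it is smooth near $0$. Its Taylor polynomial of degree $2m-1$ therefore has an error $\bigO(y_1^{2m})$, with expectation $\bigO(\tau^m)$. It follows that $\langle\Psi(x\sqrt{1+y_1})\rangle$ is the asymptotic expansion of $F_\nu(x;\delta)$ as $\tau\to0$, for each fixed $x$.

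We use a representation of Gil, Segura and Temme \cite[Eq.~(1.1) and Lemma~2.1]{GST}. For $x\ge0$ and $z_0=x^2/(\nu+x^2)$,
\begin{align*}
F_\nu(x;\delta)=\Phi(-\delta)
&+\frac{e^{-\delta^2/2}\,\Gamma(\frac{\nu+1}2)}{2\sqrt\pi\,\Gamma(\frac\nu2)}\int_0^{z_0}z^{-\frac12}(1-z)^{\frac\nu2-1}\,{}_1F_1\bigl(\tfrac{\nu+1}2;\tfrac12;\tfrac12\delta^2z\bigr)\,dz\\
&+\frac{\delta\nu\,e^{-\delta^2/2}}{2\sqrt{2\pi}}\int_0^{z_0}(1-z)^{\frac\nu2-1}\,{}_1F_1\bigl(\tfrac\nu2+1;\tfrac32;\tfrac12\delta^2z\bigr)\,dz.
\end{align*}
The substitution $z=\tau\xi^2$ gives
\begin{equation}\label{eq:split}
F_\nu(x;\delta)=A_0(x,\tau)+\frac{\Gamma(\frac{\nu+1}2)}{\sqrt{\nu/2}\;\Gamma(\frac\nu2)}\,A_1(x,\tau),
\end{equation}
where, with $\xi_0=x/\sqrt{1+\tau x^2}$,
\begin{align*}
A_0&=\Phi(-\delta)+\frac{e^{-\delta^2/2}}{\sqrt{2\pi}}\int_0^{\xi_0}\delta\xi\,(1-\tau\xi^2)^{\frac1{2\tau}-1}\,{}_1F_1\bigl(\tfrac1{2\tau}+1;\tfrac32;\tfrac12\delta^2\tau\xi^2\bigr)\,d\xi,\\
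A_1&=\frac{e^{-\delta^2/2}}{\sqrt{2\pi}}\int_0^{\xi_0}(1-\tau\xi^2)^{\frac1{2\tau}-1}\,{}_1F_1\bigl(\tfrac1{2\tau}+\tfrac12;\tfrac12;\tfrac12\delta^2\tau\xi^2\bigr)\,d\xi.
\end{align*}
The power of $1-\tau\xi^2$ is holomorphic for $|\tau\xi^2|<1$, including $\tau=0$. For $c>0$ the function
\[
{}_1F_1\bigl(\tfrac1{2\tau}+a;c;\tau z\bigr)=\sum_{j=0}^\infty\frac{z^j}{(c)_j\,j!}\prod_{i=0}^{j-1}\bigl(\tfrac12+(a+i)\tau\bigr)
\]
is entire in $(\tau,z)$. So $A_0$ and $A_1$ are holomorphic near $(t,0)$. At $\tau=0$ the integrands become $e^{-\xi^2/2}\sinh\delta\xi$ and $e^{-\xi^2/2}\cosh\delta\xi$, whence
\[
A_0(x,0)+A_1(x,0)=\Psi(x),\qquad A_1(x,0)=\tfrac12\bigl(\Psi(x)-\Psi(-x)\bigr).
\]

By Stirling's series \cite[Eq.~5.11.8]{DLMF}, the logarithm of the gamma ratio in \eqref{eq:split} has the expansion
\[
L(\tau)=\sum_{m=1}^\infty\frac{(1-2^{2m})B_{2m}}{2m(2m-1)}\,\tau^{2m-1}=\sum_{r=1}^\infty\ell_r\tau^r.
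\]
Euler's formula for the Bernoulli numbers gives
\begin{equation}\label{eq:ell}
\ell_r=-\frac{2\,(r-1)!}{\pi^{r+1}}\,(1-2^{-r-1})\,\zeta(r+1)\sin\frac{\pi r}2.
\end{equation}

Asymptotic expansions are unique, so $\langle\Psi(x\sqrt{1+y_1})\rangle=A_0+e^{L}A_1$ as formal series in $\tau$. The coefficients are analytic in $x$ near $t$, and we may substitute $x=g(\tau)$. Equation \eqref{eq:formal} becomes
\[
A_0(g,\tau)+e^{L(\tau)}A_1(g,\tau)=\Psi(t).
\]
Let $\Xi(\tau,z)$ be the holomorphic solution of $A_0(\Xi,\tau)+e^zA_1(\Xi,\tau)=\Psi(t)$ with $\Xi(0,0)=t$, given by the implicit function theorem. Then $\Xi_z(0,0)=-\kappa$, and uniqueness of the formal solution gives $g(\tau)=\Xi(\tau,L(\tau))$.

We finish with an argument of Bender \cite{Bender}. Put $m_r=(r-1)!/\pi^r$ and $M(\tau)=\sum_{r\ge1}m_r\tau^r$. Both $\tau$ and $L$ are majorized, coefficient by coefficient, by a constant multiple of $M$. For $r\ge2$,
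\[
\sum_{i=1}^{r-1}m_im_{r-i}=\frac{(r-2)!}{\pi^r}\sum_{i=0}^{r-2}\binom{r-2}{i}^{-1}\le\frac{3\,(r-2)!}{\pi^r}\le m_{r-1}.
\]
Hence $M^n$ is majorized by $\tau^{n-1}M$. For some constant $K$, the terms of total degree $n\ge2$ in the Taylor series of $\Xi$ therefore contribute to $g_r$ at most
\[
\sum_{n=2}^rK^nm_{r-n+1}\le m_{r-1}K^2\sum_{n=2}^r\frac{(K\pi)^{n-2}}{(n-2)!}=\bigO(m_{r-1}).
\]
So $g_r=-\kappa\ell_r+\bigO(m_{r-1})$, and \eqref{eq:late} follows from \eqref{eq:ell}.
\end{proof}

\section{Divergence at a fixed level}\label{sec:level}

We need the following standard consequence of Bernstein's lemma.

\begin{lemma}\label{lem:BW}
Let $p_r$, $r\ge1$, be polynomials of degree at most $dr$. Suppose that the set $E$ of real $x$ with $|p_r(x)/r!|^{1/r}\to0$ is not polar. Then this convergence holds uniformly on the complex disc $|z|\le1$.
\end{lemma}

\begin{proof}
The Borel set $E$ carries a nonzero finite measure with compact support and finite logarithmic energy. By Egorov's theorem the convergence is uniform on a compact set $K\subset E$ of positive measure, and $K$ is not polar.

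Bernstein's lemma \cite[Theorem~5.5.7]{Ransford} states that $|p(z)|\le e^{nG(z)}\max_K|p|$ for $z\notin K$ and every polynomial $p$ of degree at most $n$. Here $G$ is the Green function of the complement of $K$ with pole at infinity. We apply this on a circle that encloses $K$ and the unit disc, and use the maximum principle. This gives $\max_{|z|\le1}|p_r|\le C^r\max_K|p_r|$, with $C$ independent of $r$.
\end{proof}

\begin{theorem}\label{thm:level}
Let $k\ge2$ and $t\ne0$. For every vertex $e_i$ and every $w\in\Delta$, the set
\[
\bigl\{x\in[0,1]:\ \lambda\bigl((1-x)e_i+xw,\,t\bigr)=0\bigr\}
\]
is polar. Consequently $0<\lambda(w,t)<\infty$ for almost all $w\in\Delta$. For every $\theta$, with probability one, the series \eqref{eq:series} evaluated at the sample variances diverges for all $\eps\ne0$.
\end{theorem}

\begin{proof}
The polynomials $p_r(x)=H_r((1-x)e_i+xw;t)$ have degree at most $2r$. If the set were not polar, Lemma~\ref{lem:BW} would give $\lambda(e_i,t)=0$, contrary to Theorem~\ref{thm:one}.

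The segments from $e_1$ to the opposite face cover $\Delta$. By Fubini's theorem the set where $\lambda(w,t)=0$ has measure zero in $\Delta$. Finiteness of $\lambda$ follows from Theorem~\ref{thm:upper}. The last assertion holds because the random vector $v/V$ has a density on $\Delta$.
\end{proof}

The terms are in fact large for all large odd $r$, outside a small set of weights.

\begin{corollary}\label{cor:prob}
Let $k\ge2$, $t\ne0$ and $M>0$. As $r\to\infty$ through odd values, the set $\{w\in\Delta:|H_r(w;t)|\le M\}$ has measure $\bigO(r^{-1/2})$. In particular, Welch's series does not converge in probability.
\end{corollary}

\begin{proof}
Take $p_r$ as above, with $i=1$ and $w$ in the opposite face. Let $a$ be the measure of $\{x\in[0,1]:|p_r(x)|\le M\}$. If $a>0$, the Remez inequality \cite[Theorem~5.1.1]{BE} gives $|p_r(0)|\le(4/a)^{2r}M$. By \eqref{eq:vertex} and \eqref{eq:late},
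\[
a\le4\left(\frac{Mf_1^{\,r}}{|g_r(t)|}\right)^{1/(2r)}=\bigO(r^{-1/2}),
\]
uniformly in $w$. Integration over the face gives the first assertion. Since $v/V$ has a density, the absolute values of the odd terms tend to infinity in probability.
\end{proof}

\section{Divergence at fixed weights}\label{sec:weights}

The preceding section gives no information at a prescribed interior point of $\Delta$, such as the point with equal weights. To treat every point we study the series \eqref{eq:linear}, which we write as
\begin{equation}\label{eq:u}
u(v;N)=\Theta^{-1}\sqrt V=\sum_{r=0}^\infty\frac{u_r(v)}{N^r},\qquad u_r(w)=2^{-r}\frac{\partial H_r}{\partial t}(w;0)\quad(w\in\Delta).
\end{equation}
We show that $N^{-1/2}u$ satisfies a recurrence relation in $N$, and that the half-integer power of $N$ then forces divergence. The theory of holonomic functions \cite{Zeilberger} leads one to expect such a recurrence. We give a direct proof that works at every point $w$.

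\begin{lemma}\label{lem:rec}
Let $w\in\Delta$ have positive components. There are real polynomials $p_0,\ldots,p_{2^k}$, not all zero, such that
\begin{equation}\label{eq:rec}
\sum_{n=0}^{2^k}p_n(N)\Bigl(1-\frac nN\Bigr)^{-1/2}u(w;N-n)=0
\end{equation}
as a formal Laurent series in $1/N$.
\end{lemma}

\begin{proof}
For $q=0,1,\ldots$ let $U_q=\Theta^{-1}(d/dV)^q\sqrt V$, so that $U_0=u$. From \eqref{eq:id2} and from homogeneity we obtain
\begin{equation}\label{eq:system}
D_i^2U_q=(1-b_i)D_iU_q+b_iv_iU_{q+1},\qquad \sum_{i=1}^kD_iU_q=\bigl(\tfrac12-q\bigr)U_q.
\end{equation}
For $I\subset\{1,\ldots,k\}$ put $D^I=\prod_{i\in I}D_i$. Let $E_q$ be the vector space over the field $\RR(N)$ spanned by the $2^k$ formal series $(D^IU_q)(w)$.

We apply $D^I$ to the second equation in \eqref{eq:system} and use the first. This gives
\[
\Bigl(\tfrac12-q+\sum_{i\in I}(b_i-1)\Bigr)D^IU_q=\sum_{i\notin I}D^{I\cup\{i\}}U_q+\sum_{i\in I}b_iv_i\,D^{I\setminus\{i\}}U_{q+1}.
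\]
The factor on the left is a nonzero polynomial in $N$, also when $I$ is empty. Downward induction on the size of $I$ shows that $E_q\subset E_{q+1}$. Therefore $E=\bigcup_qE_q$ is a vector space of dimension at most $2^k$.

Consider the finite linear combinations of the $D^IU_q$ whose coefficients are polynomials in $N$ and $v$. By the first equation in \eqref{eq:system}, each $D_i$ maps this set into itself. Hence $(D^\alpha u)(w)\in E$ for every multi-index $\alpha$.

On functions that are homogeneous of degree $\frac12$, the first factor in \eqref{eq:id3} acts as multiplication by $(1-n/N)^{1/2}$. So
\[
\Bigl(1-\frac nN\Bigr)^{-1/2}u(v;N-n)=\prod_{i=1}^k\prod_{j=1}^{nf_i}\Bigl(1+\frac{D_i}{b_i-j}\Bigr)u(v;N).
\]
At $v=w$ the right side belongs to $E$. The $2^k+1$ series obtained for $n=0,\ldots,2^k$ are thus linearly dependent over $\RR(N)$. Clearing denominators gives \eqref{eq:rec}.
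\end{proof}

\begin{lemma}\label{lem:borel}
Let $G(N)=\sum_{r\ge0}a_rN^{-r-1/2}$ be a formal series with $a_0\neq0$. Suppose that $\sum_{n=0}^mp_n(N)G(N-n)=0$, with polynomials $p_n$ that are not all zero. Then
\[
\limsup_{r\to\infty}|a_r/r!|^{1/r}>0.
\]
\end{lemma}

\begin{proof}
We use the Borel transformation $N^{-a}\mapsto z^{a-1}/\Gamma(a)$ for $a\in\frac12+\mathbb Z$. It turns multiplication by $N$ into $d/dz$. By the binomial series, it turns the shift $N\mapsto N-n$ into multiplication by $e^{nz}$. Hence the series
\[
\beta(z)=\sum_{r=0}^\infty\frac{a_r\,z^{r-1/2}}{\Gamma(r+\frac12)}
\]
formally satisfies
\begin{equation}\label{eq:ode}
\sum_{n=0}^mp_n\Bigl(\frac d{dz}\Bigr)\bigl(e^{nz}\beta(z)\bigr)=0.
\end{equation}
Let $d$ be the largest degree of the $p_n$. Then \eqref{eq:ode} is a linear differential equation of order $d$. Its coefficients are polynomials in $e^z$, and the leading coefficient is not identically zero.

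Suppose that $|a_r/r!|^{1/r}\to0$. Then $\sqrt z\,\beta(z)$ is entire and does not vanish at $0$, and $\beta$ solves \eqref{eq:ode} in the half-plane $\Re z>0$. The coefficients have period $2\pi i$, so the $d+1$ functions
\[
\beta(z-2\pi ij),\qquad j=0,\ldots,d,
\]
are solutions there as well. On a disc where the leading coefficient has no zero they must be linearly dependent. By analytic continuation the same relation holds in the whole half-plane.

Now let $z\to2\pi ij$ from the right. The $j$th function is unbounded and the others remain bounded. So every coefficient in the relation is zero, a contradiction.
\end{proof}

\begin{theorem}\label{thm:weights}
For every $w\in\Delta$ the set $\{t\in\RR:\lambda(w,t)=0\}$ is polar. At all other levels $0<\lambda(w,t)<\infty$, and the series \eqref{eq:series} diverges for all $\eps\ne0$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:poly} we may discard the samples with $w_i=0$. Lemma~\ref{lem:rec} shows that $G(N)=N^{-1/2}u(w;N)$ satisfies the hypothesis of Lemma~\ref{lem:borel}, with $a_0=1$. By \eqref{eq:u},
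\begin{equation}\label{eq:derivative}
\limsup_{r\to\infty}\left|\frac1{r!}\,\frac{\partial H_r}{\partial t}(w;0)\right|^{1/r}>0.
\end{equation}
For $r\ge1$ the polynomial $H_r(w;\cdot)$ has degree at most $4r$. If the set in the theorem were not polar, Lemma~\ref{lem:BW} would give $|H_r(w;z)/r!|^{1/r}\to0$ uniformly for $|z|\le1$. By Cauchy's inequality this contradicts \eqref{eq:derivative}. Finiteness of $\lambda$ is again Theorem~\ref{thm:upper}.
\end{proof}

\begin{example}
For $k=1$ and $f_1=1$ the series $G(N)$ is the expansion of $\Gamma(N)/\Gamma(N+\frac12)$. It satisfies $(N-\frac12)G(N)=(N-1)G(N-1)$, and
\[
\beta(z)=\frac1{\sqrt{\pi(1-e^{-z})}}.
\]
The singularities at $z=\pm2\pi i$ give $\limsup|u_r/r!|^{1/r}=1/(2\pi)$. With the factor $2^r$ in \eqref{eq:u}, this is the rate $1/\pi$ of Theorem~\ref{thm:one}.
\end{example}

\section{Numerical aspects}\label{sec:num}

The factorial behaviour is visible in the first few coefficients. For $k=1$, equation \eqref{eq:linear} reads $\sum_rg_r'(0)\tau^r=e^{-L(\tau)}$. The last step in the proof of Theorem~\ref{thm:one} applies to this series and gives $g_r'(0)\sim2\sin(\pi r/2)(r-1)!/\pi^{r+1}$ for odd $r$. Table~\ref{tab:one} compares the two sides.

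\begin{table}[ht]
\caption{The coefficients $g_r'(0)$ and their asymptotic approximation.\label{tab:one}}
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{rrrr}\hline
r&g_r'(0)&\text{decimal value}&2\sin(\pi r/2)(r-1)!/\pi^{r+1}\\\hline
1&1/4&0.2500&0.2026\\
3&-5/128&-0.0391&-0.0411\\
5&399/8192&0.0487&0.0499\\
7&-39325/262144&-0.1500&-0.1518\\\hline
\end{array}
\]
\end{table}

Divergence does not conflict with the good accuracy of the truncated series at moderate sample sizes. By Theorem~\ref{thm:upper} the term of order $r$ in the sum in \eqref{eq:series} is at most $C(C\eps r)^r$ in absolute value. When $r$ is close to $1/(eC\eps)$, this bound is exponentially small in $1/\eps$. At the vertex $e_i$, with $\eps=1$, the leading approximation in \eqref{eq:late} decreases along odd $r$ until $r$ is near $\pi f_i$, and then grows without bound. For fixed sample sizes, however, Theorem~\ref{thm:level} shows that continuing the computations of Welch and Aspin to ever higher orders almost surely gives no limiting critical value.

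\end{document}
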